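\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JC}{\mathrm{J}(C)}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tP}{\widetilde{\Pi}}
\DeclareMathOperator{\Gr}{Gr}
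\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Tritangents and their double Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50 (primary), 14C25, 14F43, 14J45 (secondary)}
\keywords{theta characteristics, space sextics, tritangents, Chow forms, del Pezzo surfaces, intersection cohomology}

\begin{abstract}
The bitangents of a plane quartic, and the tritangents of a space sextic on a quadric cone, lift to exceptional curves which generate the cohomology of a del Pezzo surface. We extend this picture to space sextics on smooth quadrics and to higher genus. The surface is replaced by the double cover of a Grassmannian branched along the Chow form of the curve. For every space sextic on a smooth quadric this is a fourfold with $240$ distinguished planes. We prove that its anti-invariant intersection cohomology has dimension $35$ and is spanned by differences of these planes. For a general canonical curve of any genus $g\ge3$, we determine all intersection numbers and all linear relations among the corresponding classes. They span a representation of $\Sp(2g,\FF_2)$, up to sign, of the least possible dimension $(2^g-1)(2^{g-1}-1)/3$.
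\end{abstract}

\maketitle

\section{Introduction}

A general canonical curve $C\subseteq\PP^{g-1}$ has $2^{g-1}(2^g-1)$ theta hyperplanes, one for each odd theta characteristic. They are the $28$ bitangents of a plane quartic and the $120$ tritangents of a space sextic. In two cases they are governed by a del Pezzo surface. The double plane branched along a quartic turns the bitangents into $56$ exceptional curves and the lattice $E_7$. If a space sextic lies on a quadric cone, the double cone turns its tritangents into $240$ exceptional curves and the lattice $E_8$. See \cite{Dol12} for both cases and \cite{GH04} for the first.

Caporaso and Sernesi \cite{CS03} showed that a general curve is determined by its theta hyperplanes, and effective versions in low genus are given in \cite{Leh15,CL24}. Celik, Kulkarni, Ren and Sayyary Namin \cite{CKRS19} use del Pezzo surfaces to compute tritangents and their Steiner systems. Their methods for smooth quadrics are different and slower, because a curve of bidegree $(3,3)$ is not the branch curve of a double quadric. There is also a group theoretic obstruction. The monodromy group of the theta hyperplanes is $\Sp(2g,\FF_2)$, and for $g\geq3$ the least degree of a nontrivial complex representation of this group is
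\[
 m_g:=\frac{(2^g-1)(2^{g-1}-1)}{3}=7,\ 35,\ 155,\ 651,\ \ldots
\]
by \cite{TZ96}. So for a general space sextic, a replacement for $E_8$ must have rank at least~$35$.

In this article we construct such a replacement in every genus, and show that its rank is exactly $m_g$. Let $X_C$ be the double cover of $\Gr(2,g)$ branched along the Chow form of $C$. Its anticanonical class is the Pl\"ucker class, and for $g=3$ it is the del Pezzo surface of degree $2$. Each theta hyperplane gives two linear spaces of half dimension in $X_C$. In Section~\ref{sec:spaces} we attach to their difference a class $u_\theta$ in intersection cohomology and compute all intersection numbers. In Section~\ref{sec:nodal} we prove that, for general $C$, these classes span a space of dimension $m_g$; see Theorem~\ref{thm:general}.

In Section~\ref{sec:sextics} we show that in genus $4$ nothing else occurs. For \emph{every} space sextic on a smooth quadric, the intersection cohomology of the fourfold $X_C$ is the sum of the cohomology of the Klein quadric and the $35$-dimensional span of the tritangent classes; see Theorem~\ref{thm:sextic}. Thus $X_C$ shares with del Pezzo surfaces the property that all of its classes are algebraic and have finite monodromy. Finally, in Section~\ref{sec:steiner} we find a copy of the $E_7$ configuration in each Steiner complex, and we compute the Steiner system from the Chow form.

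Some ingredients are known. The Gram matrix that we obtain describes a classical system of equiangular lines \cite{Sei76}. The singular locus of the Chow hypersurface of a space curve is described in \cite{KNT17}. Intersection complexes attached to roots of resultants are studied in \cite{Lys17,Saw24}, and the use of the Fourier transform to prove vanishing goes back to \cite{Bry86}. To our knowledge, the realization of theta hyperplanes by cycles on $X_C$ is new for $g\ge4$.

The analogy has limits. For $g\ge5$ we treat only general curves, and we do not claim that the $u_\theta$ span the whole anti-invariant cohomology. We obtain no counterpart of the description by eight points in the plane. We also do not settle whether every canonical curve is determined by its unordered theta hyperplanes.

\section{Definitions and notations}

\begin{convention}
We work over $\CC$, and cohomology has rational coefficients. Unless stated otherwise, $C$ is a smooth non-hyperelliptic curve of genus $g\ge3$. We put
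\[
 V:=H^0(C,\omega_C),\qquad n:=g-1,\qquad d:=g-2,\qquad N:=2^{g-1}(2^g-1).
\]
\end{convention}

\subsection{Theta hyperplanes}

If $\theta$ is a theta characteristic with $h^0(\theta)=1$, we write $D_\theta$ for its effective divisor and choose $l_\theta\in V$ with $\dv l_\theta=2D_\theta$. Let $e\colon\JC[2]\times\JC[2]\to\{\pm1\}$ be the Weil pairing. Fix an even theta characteristic $\theta_0$. Then $q(x):=h^0(\theta_0+x)\bmod2$ satisfies
\begin{equation}\label{eq:q}
 (-1)^{q(x+y)+q(x)+q(y)}=e(x,y),\qquad \sum_{x\in\JC[2]}(-1)^{q(x)}=2^g .
\end{equation}
We index the $N$ odd theta characteristics by the $x$ with $q(x)=1$, and we let
\[
 \mathsf E:=\big(e(x,y)\big)_{q(x)=q(y)=1}.
\]
The monodromy group of $\JC[2]$ is $\Sp(2g,\FF_2)$. It acts faithfully and doubly transitively on the odd theta characteristics. The \emph{Steiner complex} of $\alpha\in\JC[2]\setminus\{0\}$ is the set of pairs $\{\theta,\theta+\alpha\}$ of odd theta characteristics; it is never empty. See \cite[Chapter 5]{Dol12} and \cite{GH04}.

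\subsection{The double Grassmannian}

Let $G:=\Gr(2,V)$ be the variety of pencils of differentials, of dimension $2d$, and let $h$ be its Pl\"ucker class. The pencils with a base point form a hypersurface, whose reduced equation is the \emph{Chow form} $R\in H^0(G,\cO(2n))$.

\begin{definition}
The \emph{double Grassmannian} of $C$ is the variety $X=X_C$ defined by $w^2=R$ in the total space of $\cO_G(n)$.
\end{definition}

As $K_G=-gh$, we have $K_X=-h$. For $0\ne l\in V$, the pencils containing $l$ form a linear space $\Pi_l=\PP(V/l)\subseteq G$ of dimension $d$. On it, the Chow form is
\[
 R(l\wedge x)=c\prod_{p\in C}x(p)^{\operatorname{ord}_p l},\qquad c\neq0 .
\]
Distinct points give non-proportional linear forms, so this is a square if and only if $\dv l$ is even. For $l=l_\theta$ we choose a square root
\begin{equation}\label{eq:A}
 A_\theta(x)=c_\theta\prod_{p\in D_\theta}x(p),
\end{equation}
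the product being taken with multiplicities. The preimage of $\Pi_\theta:=\Pi_{l_\theta}$ in $X$ consists of the two linear spaces $\Pi_\theta^\pm$ given by $w(l_\theta\wedge x)=\pm A_\theta(x)$.

The variety $X$ is singular for $g\ge4$, so we use intersection cohomology. Let $\cL$ be the rank one local system of $\sqrt R$ on $\{R\neq0\}$. Let $\cK$ be its intersection complex on $G$, with $\cL$ placed in degree $0$. It is the unique extension of $\cL$ which is self-dual up to shift and for which the support of $\mathcal H^k(\cK)$ has codimension greater than $k$ for all $k>0$. The covering involution gives
\[
 \IH^*(X)=H^*(G)\oplus\IH^*(X)^-,\qquad \IH^*(X)^-=H^*(G,\cK).
\]
On $\IH^{2d}(X)^-$ we normalize the intersection pairing by
\[
 (u,v):=\tfrac12(-1)^d\,u\cdot v .
\]
The Hodge--Riemann relations \cite{Sai88,dCM05} say that $(u,u)>0$ for every nonzero rational class $u$ of type $(d,d)$ which is \emph{primitive}, meaning that $hu=0$.

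\section{Linear spaces from theta hyperplanes}\label{sec:spaces}

For $g\ge4$ the spaces $\Pi_\theta^\pm$ pass through singular points of $X$. In this section we describe these singularities, define the classes $u_\theta$ and compute their products.

\subsection{The local model}

The next definition also applies in genus $2$ and to irreducible nodal curves, as we will need in Section~\ref{sec:nodal}.

\begin{definition}\label{def:regular}
Suppose that the zero scheme of $l\in V$ is a disjoint union of $n$ copies of $\operatorname{Spec}\CC[\xi]/(\xi^2)$. Trivialize $\omega_C$ near the $i$-th copy and write the restriction of $x\in V$ to it as $a_i(x)+b_i(x)\xi$. We call $l$ \emph{regular} if, for all $J\subseteq I\subseteq\{1,\dots,n\}$, the linear forms $a_i$ ($i\in I$) and $b_j$ ($j\in J$) on $V/l$ have rank $\min(n,|I|+|J|)$.
\end{definition}

This does not depend on the choices. On a smooth curve, a regular $l$ has divisor $2D$ with $D$ reduced and $h^0(D)=1$. Hence $l=l_\theta$ for an odd $\theta$, which we also call regular. We fix such an $l$ and write $\Pi=\Pi_l$.

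\begin{lemma}\label{lem:local}
Let $\Lambda=\langle l,l'\rangle\in\Pi$. Put $I=\{i:a_i(l')=0\}$ and $J=\{i\in I:b_i(l')=0\}$. Near $\Lambda$, the forms $a_i,b_i$ extend to holomorphic functions on $G$, and there are functions $\tau_i$ vanishing on $\Pi$, such that
\begin{equation}\label{eq:local}
 R=\mathrm{unit}\cdot\prod_{i\in I}(a_i^2-\tau_ib_i^2).
\end{equation}
The functions $a_i$ $(i\in I)$ and $b_j$ $(j\in J)$ are part of a coordinate system on $\Pi$. Together with the $\tau_i$ $(i\in I)$ they are part of one on $G$. The ideals $(a_i^2-\tau_ib_i^2)$ and $(a_i,b_i)$ are well defined on a neighbourhood of $\Pi$.
\end{lemma}

\begin{proof}
Choose a local frame $(\lambda,\lambda')$ of the tautological bundle with $\lambda=l$ along $\Pi$. Near the $i$-th point of $D$, the zero scheme of $\lambda$ is finite and flat of degree $2$ over the base. So its algebra is $\cO[\xi]/(\xi^2-\tau_i)$, and we write $\lambda'=a_i+b_i\xi$ in it. The pencil has a base point there if and only if the norm $a_i^2-\tau_ib_i^2$ vanishes.

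The forms $a_i$ and $b_j$ in the statement have the common zero $l'$, so by regularity they are independent. The normal space to $\Pi$ at $\Lambda$ is $V/\Lambda$. For $i\in I$, the differential $d\tau_i$ is a nonzero multiple of $a_i$ on this space, as one sees by deforming $z^2$ to $z^2+\varepsilon\nu(z)$. These forms are independent too. This gives the coordinates. It also shows that the product in \eqref{eq:local} is reduced, which proves \eqref{eq:local}. Finally, the two ideals are the Fitting ideals of the structure sheaf of the base scheme near the $i$-th point.
\end{proof}

Let $O$ be a small neighbourhood of $\Pi$, and let $\rho\colon\widetilde O\to O$ be the blow-up of the product of the ideals $(a_i,b_i)$. Locally it is given by $a_iy_i=b_ix_i$ with $(x_i:y_i)\in\PP^1$. The divisor of $\rho^*R$ is twice an exceptional divisor plus the sum of the divisors
\[
 B_i=\{x_i^2=\tau_iy_i^2\}.
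\]
Near $B_i$ we may put $y_i=1$. By Lemma~\ref{lem:local}, $\widetilde O$ is smooth and the $B_i$ are smooth with normal crossings. Moreover $\tP:=\rho^{-1}(\Pi)$ is smooth and birational to $\Pi$, and its normal bundle is the pullback of that of $\Pi$.

Let $Y$ be the normalization of $X\times_G\widetilde O$. It is the double cover branched along $\sum B_i$. It has quotient singularities, so it is a rational homology manifold. The preimage of $\tP$ in $Y$ has two components $\tP^\pm$, lying over $\Pi^\pm$.

\begin{proposition}\label{prop:class}
The anti-invariant part of the derived direct image of $\QQ_Y$ on $O$ is $\cK|_O$. Consequently $H^{2d}_\Pi(G,\cK)$ is one-dimensional, spanned by $[\tP^+]-[\tP^-]$.
\end{proposition}

\begin{proof}
This direct image is self-dual up to shift and extends $\cL$. Its stalk at a point is the compactly supported cohomology of the fibre of $\rho$ minus $\bigcup B_i$, with coefficients in the sign system. By the K\"unneth formula we may consider one factor $a^2-\tau b^2$ vanishing at the point. There are three cases.
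\begin{itemize}
\item If $(a,b)\ne(0,0)$, the fibre lies in the branch divisor and the factor is zero.
\item If $a=b=0$ and $\tau\ne0$, we get $\PP^1$ minus two points with nontrivial monodromy, and the factor is zero.
\item If $a=b=\tau=0$, we get an affine line and the factor is $\QQ[-2]$.
\end{itemize}
So the only cohomology sheaves are in degrees $2k$, supported in codimension at least $3k$. This characterizes $\cK$. By Poincar\'e duality on $Y$, the group $H^{2d}_\Pi(G,\cK)$ is the anti-invariant part of $H_{2d}(\tP^+\cup\tP^-)$.
\end{proof}

\begin{definition}
For regular $\theta$, let $u_\theta\in\IH^{2d}(X)^-$ be the image of $[\tP^+]-[\tP^-]$.
\end{definition}

This class lifts $[\Pi_\theta^+]-[\Pi_\theta^-]\in H_{2d}(X)$ and changes sign with $A_\theta$. It comes from a mixed Hodge structure of dimension one, so it has type $(d,d)$. The construction works in families, so $u_\theta$ is locally constant wherever the groups $\IH^{2d}(X)$ form a local system.

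\subsection{Computing the intersection numbers}

\begin{proposition}\label{prop:self}
If $\theta$ is regular, then $(u_\theta,u_\theta)=2^{n}-1$.
\end{proposition}

\begin{proof}
We have $B_i|_{\tP}=2F_i$, where $F_i=\{x_i=0\}$ is a fibre of the morphism $(a_i:b_i)\colon\tP\to\PP^1$. In particular $F_i^2=0$. For $T\subseteq\{1,\dots,n\}$ with $|T|\le d$, the intersection $F_T=\bigcap_{i\in T}F_i$ maps birationally onto a linear subspace of $\Pi$. Hence $h^{d-|T|}\cdot F_T=1$.

Let $M$ be a tubular neighbourhood of $\tP$ in $\widetilde O$. It is simply connected and each $c_1(B_i)$ is even, so each $\cO_M(B_i)$ has a unique square root. Let $\widehat M\to M$ be the fibre product of the $n$ resulting double covers. It is smooth, with local equations $w_i^2=x_i^2-\tau_i$, and it maps to $Y|_M$ with degree $2^{n-1}$.

The preimage of $\tP$ consists of $2^n$ copies $P_T$ of $\tP$, where $P_T$ has $w_i=-x_i$ for $i\in T$ and $w_i=x_i$ otherwise. The class $u_\theta$ pulls back to $\pm\sum_T(-1)^{|T|}[P_T]$. By symmetry,
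\[
 \tfrac12\,u_\theta\cdot u_\theta=\sum_T(-1)^{|T|}\,P_\emptyset\cdot P_T .
\]
The normal bundle of $\Pi$ in $G$ is the tautological quotient bundle of $\PP(V/l)$, with Chern class $(1-h)^{-1}$. Let $\widehat B_i=\{w_i=0\}$. The tangent map of $\widehat M\to M$ has cokernel $\bigoplus_i\cO_{\widehat B_i}(2\widehat B_i)$, and $\widehat B_i$ restricts to $F_i$ on $P_\emptyset$. Therefore the normal bundle $\mathcal N$ of $P_\emptyset$ satisfies
\[
 c(\mathcal N)=\frac1{1-h}\prod_{i=1}^n\frac{1+F_i}{1+2F_i}.
\]
The scheme $P_\emptyset\cap P_T$ is $F_T$. The excess intersection formula \cite[Section 6.3]{Ful98} gives $P_\emptyset\cdot P_T=\int c(\mathcal N)\prod_{i\in T}F_i/(1+F_i)$. Summing over $T$, we find
\begin{align*}
 \tfrac12\,u_\theta\cdot u_\theta
 &=\int_{\tP}\frac{c(\mathcal N)}{\prod_i(1+F_i)}
 =\int_{\tP}\frac{\prod_i(1-2F_i)}{1-h}\\
 &=\sum_{k=0}^{n-1}\binom nk(-2)^k=(-1)^n-(-2)^n=(-1)^d(2^n-1).\qedhere
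\end{align*}
\end{proof}

\begin{proposition}\label{prop:cross}
Let $\theta_1,\theta_2,\theta_3$ have $h^0=1$ and pairwise disjoint divisors $D_i$. Then $M_{ij}:=A_i(l_j)/A_j(l_i)$ is $\pm1$ for $i\neq j$, and
\[
 M_{12}M_{23}M_{31}=e(\theta_2-\theta_1,\theta_3-\theta_1).
\]
If the $\theta_i$ are regular, then $(u_{\theta_i},u_{\theta_j})=-M_{ij}$.
\end{proposition}

\begin{proof}
Both $A_i(l_j)$ and $A_j(l_i)$ are square roots of $R(l_i\wedge l_j)\ne0$. By \eqref{eq:A},
\[
 M_{12}M_{23}M_{31}=\frac{l_2}{l_3}(D_1)\cdot\frac{l_3}{l_1}(D_2)\cdot\frac{l_1}{l_2}(D_3).
\]
If $\dv f=2Z$ and $\dv f'=2Z'$, then $e(Z,Z')=\prod_p(f'^{\,\operatorname{ord}_pZ}/f^{\operatorname{ord}_pZ'})(p)$ by \cite{How96}. For $f=l_2/l_1$ and $f'=l_3/l_1$ this is the displayed product.

The spaces $\Pi_{\theta_i}$ and $\Pi_{\theta_j}$ meet transversally at the single point $\langle l_i,l_j\rangle$, over which $X$ is unramified. There $w(l_i\wedge l_j)$ equals $A_i(l_j)$ on $\Pi^+_{\theta_i}$ and $(-1)^nA_j(l_i)$ on $\Pi^+_{\theta_j}$. So $\frac12u_{\theta_i}\cdot u_{\theta_j}=(-1)^nM_{ij}$, and $n+d$ is odd.
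\end{proof}

Two symmetric sign matrices with the same products around all triangles are conjugate, off the diagonal, by a diagonal sign matrix. So if all odd $\theta$ are regular and the $D_\theta$ are pairwise disjoint, we can choose the signs of the $A_\theta$ so that the Gram matrix of the $u_\theta$ is
\[
 \Gamma_g:=2^{g-1}\,\mathrm{Id}-\mathsf E .
\]
The following property of this matrix is classical \cite{Sei76}.

\begin{lemma}\label{lem:rank}
The eigenvalues of $\Gamma_g$ are $0$ and $3\cdot2^{g-1}$, and its rank is $m_g$.
\end{lemma}

\begin{proof}
For $q(x)=q(z)=1$, the identities \eqref{eq:q} give
\[
 (\mathsf E^2)_{xz}=\sum_{y\in\JC[2]}\frac{1-(-1)^{q(y)}}2\,e(x+z,y)=2^{2g-1}\delta_{xz}-2^{g-1}e(x,z).
\]
So the eigenvalues of $\mathsf E$ lie in $\{2^{g-1},-2^g\}$. The rank of $\Gamma_g$ is therefore its trace $N(2^{g-1}-1)$ divided by $3\cdot 2^{g-1}$.
\end{proof}

\begin{example}
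For $g=3$, the curves $\Pi^\pm_\theta$ are exceptional curves meeting twice. So $u_\theta\cdot u_\theta=-6$ and $(u_\theta,u_\theta)=3$. The $28$ classes span $E_7\otimes\QQ$, and indeed $m_3=7$.
\end{example}

\section{Relations from nodal curves}\label{sec:nodal}

A vector in the kernel of $\Gamma_g$ gives a class of square zero. To conclude that this class vanishes, we show that the $u_\theta$ are primitive. The proof is by induction on the genus, using a degeneration which also supplies regular theta characteristics.

\subsection{Smoothing a node}\label{sec:smoothing}

Let $C'$ be a smooth curve of genus $n\ge2$, let $V'=H^0(\omega_{C'})$, and let $l\in V'$ be regular. Glue two general points $p_1,p_2\in C'$ to get a nodal curve $C_0$ of arithmetic genus $g$. Then $V'$ is a hyperplane in $V_0=H^0(\omega_{C'}(p_1+p_2))$.

Let $\mathcal C\to T$ be a general one-parameter smoothing of $C_0$ over an algebraic curve. Let $t$ be a function on $T$ with a simple zero at $0$, and choose coordinates at the node with $xy=t$. We trivialize the Hodge bundle near $0$. With respect to a generator of the dualizing sheaf, $l=\beta_1x+\beta_2y+\cdots$ with $\beta_1\beta_2\ne0$. So the zero scheme of $l$ on $C_0$ has an $n$-th component of length $2$ at the node.

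\begin{lemma}\label{lem:nodal}
The differential $l$ is regular on $C_0$. For $\lambda\in V_0$ near $l$, the zero scheme of $\lambda$ on $C_t$ near the node is given by $\xi^2=\tau_n$, where
\begin{equation}\label{eq:tau}
 \tau_n=t-s^2,\qquad s=\mathrm{unit}\cdot a_n(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subseteq I$ be as in Definition~\ref{def:regular}. The kernel of $a_n$ is $V'$, which settles the case $n\in I\setminus J$. On $V'$, the form $b_n$ is a multiple of $v\mapsto(v/l)(p_1)-(v/l)(p_2)$. As the $p_i$ are general, it vanishes on none of finitely many given nonzero subspaces of $V'/l$. This settles the case $n\in J$.

Suppose $n\notin I$, and let $Z\le\dv l$ be the divisor of degree $|I|+|J|$ on $C'$ defined by $I$ and $J$. If $\deg Z<n$, the forms are already independent on $V'/l$. Otherwise $h^0(\omega_{C'}(-Z))=1$, so $h^0(Z)=\deg Z-n+2$. Then $h^0(Z-p_1-p_2)=\deg Z-n$, and Riemann--Roch gives $h^0(\omega_{C'}(p_1+p_2-Z))=1$ as required.

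For the second claim, the curve $\{\lambda=0\}$ in the $(x,y)$-plane is smooth, and $xy$ restricts to a Morse function on it. So $t=\xi^2+c(\lambda)$ there, with $c(\lambda)$ the critical value. Since $xy$ vanishes to second order at the origin, $c$ and $dc$ vanish where $\lambda(0,0)=0$. The leading term of $c$ is $\lambda(0,0)^2/4\beta_1\beta_2$. Hence $c=s^2$ with $s$ as stated.
\end{proof}

It follows that $\tau_1,\dots,\tau_{n-1},s,t$ are coordinates on $\PP(V_0)\times T$ near $(l,0)$. The equations $\tau_1=\dots=\tau_n=0$ define a disc with coordinate $s$ on which $t=s^2$. It parametrizes differentials $l_s$ with $n$ double zeros. They are regular, as maximal rank is an open condition. So for small $t\ne0$ we obtain two regular theta characteristics $\theta,\theta'$ on $C_t$, which are exchanged by the local monodromy $\gamma$.

\begin{lemma}\label{lem:general}
On a general curve of genus $g\ge2$, all odd theta characteristics are regular and their divisors are pairwise disjoint.
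\end{lemma}

\begin{proof}
By double transitivity it suffices to find one regular $\theta$, and one disjoint pair, on some curves of genus $g$. Regularity is clear for $g=2$ and follows for all $g$ from the construction above. For a disjoint pair, take two disjoint sets of $g-1$ Weierstrass points on a hyperelliptic curve.
\end{proof}

From now on, \emph{general} refers to a dense open subset of the irreducible space of pairs $(C\subseteq\PP^{g-1},R)$ on which Lemma~\ref{lem:general} holds and the groups $\IH^k(X)$ form local systems. Monodromy over this set permutes the classes $\pm u_\theta$.

\subsection{Primitivity}

We use the following results of Saito \cite{Sai88,Sai90}. An intersection complex such as $\cK$ is pure of weight $0$, so its $k$-th cohomology on a closed projective subvariety has weights at most $k$. In a projective family over a curve, the cohomology of the fibres forms a semisimple local system on a dense open set. Nearby cycles carry a mixed Hodge module structure. The weight filtrations on them and on their $k$-th cohomology are the monodromy filtrations, the latter centred at $k$.

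\begin{proposition}\label{prop:primitive}
If $C$ is general, then $hu_\theta=0$ for every odd $\theta$.
\end{proposition}

\begin{proof}
For $g=3$ the group $H^4(G,\cK)$ is dual to $H^0(G,\cK)=0$. Let $g\ge4$ and take $C'$ general in Section~\ref{sec:smoothing}. Put $G_0=\Gr(2,V_0)$ and $G'=\Gr(2,V')$, with the linear spaces $\Pi_0$ and $\Pi'=\Pi_0\cap G'$ defined by $l$. Let $\cL'$, $\cK'$ and $u'$ be the objects on $G'$ attached to $C'$ and $l$. Let $\cK$ now be the intersection complex of $\sqrt R$ on $G_0\times T$. Let $\Psi$ be the summand of its nearby cycles on which $\gamma$ has eigenvalue $-1$.

\emph{Step 1: near each point of $\Pi_0$, the complex $\Psi$ is isomorphic to $\cK'[-2]$.}
By Lemma~\ref{lem:nodal}, the proof of Lemma~\ref{lem:local} applies on $G_0\times T$, with $s$ in place of $\tau_n$ as a coordinate on $G_0$. We normalize $b_i=1$ for $i\in I\setminus J$. If $n\notin I$, the point is not in $G'$ and \eqref{eq:local} does not involve the coordinate $t$. Then $\Psi=0$ near the point.

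If $n\in I$, we use $(s,\tau_n)$ as coordinates instead of $(s,t)$. Then $\cK$ is locally an exterior product of two complexes. One comes from the factors $i<n$ of \eqref{eq:local} and gives $\cK'$. The other lives on the space with coordinates $s,\tau_n,a_n$ and, if $n\in J$, $b_n$. The function $t=\tau_n+s^2$ depends only on these coordinates.

By the proof of Proposition~\ref{prop:class}, the second complex is the anti-invariant direct image from the smooth space $w^2=x_n^2-\tau_ny_n^2$. On this space $t$ is a submersion where $y_n=0$. In the chart $y_n=1$ we have
\[
 t=x_n^2-w^2+s^2 .
\]
So the vanishing cycles have rank one, lie in degree $2$, and are supported on $x_n=w=s=0$. Both $\gamma$ and $w\mapsto-w$ act on them by $-1$. Their support maps isomorphically onto $\{s=\tau_n=a_n=0\}$, and these are the equations of $G'$. Vanishing cycles commute with proper direct images, which proves Step 1.

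\emph{Step 2: the same holds on a Zariski open set $W\supseteq\Pi_0$.}
By Step 1, exactly one simple perverse constituent of $\Psi$ has support meeting $\Pi_0$. It is the intersection complex of a rank one local system $\cL''$ on an open subset of $G'$. Let $W$ be the complement of the supports of the other constituents. Every prime divisor of $G'$ is ample, so it meets $\Pi'$, which has positive dimension. By Step 1, $\cL''$ and $\cL'$ have the same local monodromy around every such divisor. As $G'$ is simply connected, $\cL''\cong\cL'$. The logarithm of the unipotent part of $\gamma$ is zero on a simple object, so as Hodge modules
\[
 \Psi|_W\cong\cK'(-1)[-2]|_W .
\]

\emph{Step 3: $hu_\theta=\pm hu_{\theta'}$.}
The form $R(l_s\wedge\,\cdot\,)$ is nonzero at $s=0$, so its square root is single-valued in $s$. Thus $\gamma^2u_\theta=u_\theta$, and the class $v:=u_\theta-\gamma u_\theta$ lies in $H^{2d}(G_0,\Psi)$. It is supported on linear spaces which tend to $\Pi_0$, so it comes from
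\[
 H^{2d}_{\Pi_0}(G_0,\Psi)=H^{2d-2}_{\Pi'}(G',\cK')(-1).
\]
By Proposition~\ref{prop:class}, this group is spanned by the class defining $u'$. Hence $hv$ comes from a class in $H^{2d}_c(W\cap G',\cK')(-1)$ whose image in $H^{2d}(G',\cK')(-1)$ is a multiple of $hu'$. By induction this image is zero. So the class comes from $H^{2d-1}(G'\setminus W,\cK')(-1)$, and $hv$ has weight at most $2d+1$ in the limit mixed Hodge structure on $\IH^{2d+2}$.

On the other hand, the classes $hu_\theta$ span a local subsystem with finite monodromy over an open subset of $T$. It is a direct summand by semisimplicity, and its monodromy filtration is concentrated in weight $2d+2$. It contains $hv$, so $hv=0$. As $\gamma u_\theta=\pm u_{\theta'}$, Step 3 follows.

\emph{Step 4.} By double transitivity, all $hu_\theta$ are equal up to sign. Suppose they are nonzero, and choose the signs of the $u_\theta$ so that they are equal. Every monodromy transformation then permutes the $u_\theta$ up to one common sign. By double transitivity again, $(u_\theta,u_{\theta'})$ is the same for all pairs. A symmetric matrix with constant diagonal and constant nonzero off-diagonal entries has a simple eigenvalue. This contradicts Lemma~\ref{lem:rank}.
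\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:general}
Let $C$ be a general canonical curve of genus $g\ge3$.
\begin{enumerate}
\item[(i)] The classes $u_\theta\in\IH^{2g-4}(X_C)^-$ are primitive. For a suitable choice of signs, their Gram matrix is $2^{g-1}\mathrm{Id}-\mathsf E$.
\item[(ii)] With these signs, $\sum_\theta c_\theta u_\theta=0$ if and only if $\mathsf Ec=2^{g-1}c$. The $u_\theta$ span a space of dimension $(2^g-1)(2^{g-1}-1)/3$.
\item[(iii)] The monodromy group of this space is absolutely irreducible, and modulo $\pm1$ it is $\Sp(2g,\FF_2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) combines Lemma~\ref{lem:general} with Propositions~\ref{prop:self}, \ref{prop:cross} and~\ref{prop:primitive}. By the Hodge--Riemann relations, the pairing is positive definite on the span of the $u_\theta$. So the relations form the kernel of $\Gamma_g$, and (ii) follows from Lemma~\ref{lem:rank}.

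The lines $\QQ u_\theta$ are distinct and no two are orthogonal. So a monodromy transformation fixes all of them if and only if it is $\pm1$. This identifies the group. A matrix commuting with a doubly transitive group of signed permutations is determined by one diagonal and one off-diagonal entry. So the signed permutation representation $\CC^N$ has at most two irreducible summands. These are the kernel and the image of $\Gamma_g$.
\end{proof}

\section{Space sextics on smooth quadrics}\label{sec:sextics}

In this section $g=4$, and we identify $G$ with the Klein quadric of lines in $\PP^3$. Let $Q\cong\PP^1\times\PP^1$ be a smooth quadric and let $S=H^0(Q,\cO(3,3))$. Let $S^\circ\subseteq S$ be the open set of equations $f$ of smooth curves $C_f$.

\begin{theorem}\label{thm:sextic}
Let $C$ be any smooth space sextic on a smooth quadric. Then $\IH^k(X_C)^-=0$ for $k\ne4$, and $\IH^4(X_C)^-$ has dimension $35$. It is spanned by $120$ classes $u_\theta$ which lift the differences $[\Pi_\theta^+]-[\Pi_\theta^-]$ of the planes over the tritangents. They satisfy $(u_\theta,u_\theta)=7$ and $(u_\theta,u_{\theta'})=\pm1$ for $\theta\ne\theta'$.
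\end{theorem}

We first compute the Euler characteristic and then prove the vanishing.

\subsection{A model with quotient singularities}

Let $H$ be the Hilbert scheme of subschemes $z\subseteq Q$ of length $2$, and let $\sigma\colon H\to G$ send $z$ to its span. Let $E\subseteq H$ be the divisor of those $z$ which lie in a line of $Q$, with equation $\epsilon$. It is a disjoint union of two copies of $\PP^1\times\PP^2$, and $\sigma$ is an open immersion on $H\setminus E$. The divisor $\Delta=\PP(T_Q)$ of non-reduced subschemes meets $E$ transversally, in the two sections given by the rulings.

Let $\cF$ be the rank $2$ bundle on $H$ with fibres $H^0(\cO_z(3,3))$. Locally the universal subscheme $\Xi\to H$ is given by $\xi^2=\tau$, where $\tau$ is an equation of $\Delta$. The norm is the quadratic form $\Nm(a+b\xi)=a^2-\tau b^2$ on $\cF$. With a suitable scaling, the Chow form of $C_f$ satisfies
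\begin{equation}\label{eq:chow}
 \sigma^*R_f=\epsilon^3\,\Nm(f).
\end{equation}
Indeed, it is the resultant of the quadric and a cubic restricted to a line. If $\mathsf b$ is the bilinear form of $Q$ and $x,y\in Q$, this resultant at $x\wedge y$ is $\mathsf b(x,y)^3f(x)f(y)$, up to a constant.

The section $f$ of $\cF$ vanishes transversally along the symmetric square $C_f^{(2)}$. Let $\widetilde H_f$ be the blow-up of $H$ along this surface. Let $\widetilde E$ be the preimage of $E$, and let $B$ be the strict transform of $\{\Nm(f)=0\}$. By \eqref{eq:chow}, the normalization $Y_f$ of $X\times_G\widetilde H_f$ is the double cover branched along $B+\widetilde E$.

\begin{lemma}\label{lem:model}
For every $f\in S^\circ$ we have $\IH^*(X)^-=H^*(Y_f)^-$. These groups form local systems on $S^\circ$, and their Euler characteristic is $35$.
\end{lemma}

\begin{proof}
Taking the residual point on a line of $Q$ identifies the scheme $E\cap C_f^{(2)}$ with two copies of $C_f$. So $E$ is transverse to the centre of the blow-up, and $\widetilde E$ is smooth. As in Section~\ref{sec:spaces}, $B$ has the local equations $a=bx$ and $\tau=x^2$. Thus $B$ is isomorphic to the preimage of $C_f$ under $\Xi\to Q$. Both $\Xi$ and $\Xi|_E$ are smooth, and they are smooth over $Q$ by homogeneity. Hence $B$ is smooth and transverse to $\widetilde E$. It follows that the $Y_f$ are rational homology manifolds and form a topologically locally trivial family over $S^\circ$.

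Consider the anti-invariant direct image of $\QQ_{Y_f}$ on $G$. Its stalks vanish at lines in $Q$, because $\widetilde E$ is in the branch divisor. At the other lines meeting $C_f$, the three cases in Proposition~\ref{prop:class} apply. The stalk is $\QQ[-2]$ at a tangent line and zero otherwise. The tangent lines have codimension $3$, so this direct image is $\cK$.

Let $Z$ be the intersection of a line with $C_f$, a divisor of degree at most $3$. The stalk of $\cK$ has Euler characteristic $1$ if all multiplicities of $Z$ are even, and $0$ otherwise. This number is $\sum_{0\le Z'\le Z}(-1)^{\deg Z'}$. Integrating over $G$ and sorting by $\deg Z'$, we get
\begin{align*}
 \chi(G,\cK)&=\chi(G)-\chi(\PP^2)\chi(C_f)+\chi(C_f^{(2)})-2\chi(\PP^1)\\
 &=6+18+15-4=35.\qedhere
\end{align*}
\end{proof}

\subsection{Vanishing outside the middle degree}

We use the Fourier--Sato transform of conic constructible complexes on complex vector bundles; see \cite{Bry86} and \cite[Sections 3.7 and 10.3]{KS90}. Up to shift, its stalk at a covector $\eta$ is the compactly supported cohomology of the set $\{\operatorname{Re}\eta\le0\}$ in the fibre. Suitably shifted, it is an equivalence preserving the perverse $t$-structure. It commutes with proper direct images along the base. It turns pullback along a surjection of bundles into direct image along the dual injection.

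\begin{proposition}\label{prop:vanishing}
For $f\in S^\circ$ and $k\ne4$ we have $H^k(Y_f)^-=0$.
\end{proposition}

\begin{proof}
Blow up the zero section in the six-dimensional total space of $\cF$. Take the normalized double cover defined by $\epsilon^3\Nm$, and let $\cK_1$ be the anti-invariant direct image of its constant sheaf on $\cF$. The proof of Proposition~\ref{prop:class} shows that $\cK_1$ is an intersection complex. Near $E$ it is an exterior product with the extension by zero of the local system of $\sqrt\epsilon$. In particular it vanishes over $E$.

Pull $\cK_1$ back along the surjection $S\times H\to\cF$ and push it forward to $S$. By proper base change, the resulting complex $\mathcal P$ has stalk $H^*(Y_f)^-$ at $f\in S^\circ$. Let $\cK_2$ be the Fourier transform of $\cK_1[6]$, a perverse sheaf on $\cF^\vee$. The Fourier transform of $\mathcal P[\dim S+4]$ is $R\mu_*\cK_2$, where $\mu\colon\cF^\vee\to S^\vee$ is the natural proper map.

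We compute the stalks of $\cK_2$ over a point $z\notin E$.
\begin{itemize}
\item If $z$ is reduced, then $\cK_1|_{\cF_z}$ is the exterior product of two sign systems on $\CC^*\times\CC^*$, extended by zero. Its transform has the same form. It vanishes on the two axes, which are the functionals supported at one point of $z$.
\item If $z$ is not reduced, then $\cK_1|_{\cF_z}$ is the direct image with compact supports of $\QQ$ under $\CC^2\to\cF_z$, $(a,y)\mapsto(a,ay)$. At $\eta=\eta_1a+\eta_2b$ the transform is, up to shift, $H^*_c(\{y:\eta_1+\eta_2y=0\})$. This has rank one if $\eta_2\ne0$ or $\eta=0$, and it is zero otherwise.
\end{itemize}
So $\cK_2$ has nonzero stalks on only two sets. One is the open set $\Omega$ of pairs $(z,\eta)$ such that $z\notin E$ and $\eta$ does not factor through a proper subscheme of $z$. There its stalks lie in degree $-6$. The other is the zero section over $\Delta\setminus E$.

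On the second set, $\cK_2$ is a shifted local system of rank one with monodromy $-1$ around $E$. Since $\Delta\setminus E$ is a $\CC^*$-bundle over $Q$, its compactly supported cohomology vanishes. So $R\mu_*\cK_2$ has zero stalk at the origin.

Every subscheme of $Q$ of length at most $4$ imposes independent conditions on $S$. Hence $\mu$ is injective on $\Omega$. It follows that $R\mu_*\cK_2$ is a sheaf in degree $-6$ with support of dimension $6$. It therefore lies in ${}^pD^{\le0}$, and so does $\mathcal P[\dim S+4]$. As $\mathcal P$ has locally constant cohomology on $S^\circ$, this means that $H^k(Y_f)^-=0$ for $k>4$. Poincar\'e duality gives the case $k<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sextic}]
The dimensions follow from Lemma~\ref{lem:model} and Proposition~\ref{prop:vanishing}. For general $f$, the classes $u_\theta$ span a space of dimension $m_4=35$ by Theorem~\ref{thm:general}, and they have the stated products. Regularity implies that $\Pi_\theta$ contains no line of $Q$, so near $\Pi_\theta$ the space $Y_f$ is the space $Y$ of Section~\ref{sec:spaces}. Thus $u_\theta$ is the class of a cycle on $Y_f$.

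Odd theta characteristics in genus $4$ always have $h^0=1$. So the $240$ planes form a finite \'etale cover of $S^\circ$, and the $u_\theta$ extend to all $f\in S^\circ$ by parallel transport. This preserves their span and their products. The transported class is that of a limit cycle on $Y_f$, whose direct image in $X$ is the limit $\Pi_\theta^+-\Pi_\theta^-$.
\end{proof}

\begin{remark}
The formula $R(x\wedge y)=\mathsf b(x,y)^3f(x)f(y)$ also holds on a quadric cone, where $\mathsf b$ is a square in the coordinates of $\PP(1\!:\!1\!:\!2)$. In that case $X_C$ is birational to the symmetric square of the del Pezzo surface of degree $1$, modulo the Bertini involution. This fits with the number $35$. The traceless parts of the $120$ tensors $r\otimes r$, for $r$ a root of $E_8$, have squares $7/2$ and products $\pm1/2$. They span the traceless part of $\Sym^2(E_8\otimes\QQ)$.
\end{remark}

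\section{Chow forms to Steiner systems}\label{sec:steiner}

On a del Pezzo surface, the syzygetic relations can be read off from the Picard lattice. The same is true here. Recall that three theta characteristics are \emph{syzygetic} if $e(\theta_2-\theta_1,\theta_3-\theta_1)=1$.

\begin{corollary}
Let $C$ be a general canonical curve, or any space sextic on a smooth quadric.
\begin{enumerate}
\item[(i)] Three distinct odd theta characteristics are syzygetic if and only if the three pairings of their classes have product $-1$.
\item[(ii)] If all triples in a set of $2^{g-1}$ odd theta characteristics are syzygetic, then their classes satisfy a relation $\sum\pm u_\theta=0$.
\item[(iii)] As $\{\theta,\theta'\}$ runs through a Steiner complex, the classes $u_\theta-(u_\theta,u_{\theta'})u_{\theta'}$ have Gram matrix $4\Gamma_{g-1}$, up to signs. They span a space of dimension $m_{g-1}$.
\end{enumerate}
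\end{corollary}

\begin{proof}
Part (i) is read off from $\Gamma_g$. In (ii) we may choose signs so that all pairings of distinct classes are $-1$. Their sum then has square zero, so it vanishes.

For (iii), let the complex belong to $\alpha$ and choose $\theta_0$ with $q(\alpha)=0$. Its pairs correspond to the $x\in\alpha^\perp/\alpha$ with $q(x)=1$, and this quadratic space satisfies \eqref{eq:q} for genus $g-1$. The classes in question are $u_x+u_{x+\alpha}$. Their pairings are $4(2^{g-2}\delta_{xy}-e(x,y))$.
\end{proof}

\begin{example}
For a space sextic, each of the $255$ Steiner complexes gives $28$ lines in a $7$-dimensional subspace of $\IH^4(X_C)^-$. They form the $E_7$ configuration of the bitangents of a plane quartic. This is a cohomological counterpart of Milne's bijection between pairs of tritangents and bitangents, see \cite{BS20}.
\end{example}

The Gram matrix requires only evaluations of the Chow form. This gives a way to compute the Steiner system which avoids the tests for linear equivalence in \cite[Section 3]{CKRS19}.

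\begin{algorithm}[Steiner system via the Chow form]\
\begin{algorithmic}[1]
\REQUIRE The Chow form $R$ of $C$ and its theta hyperplanes $l_1,\dots,l_N$, where all odd $\theta$ have $h^0=1$ and the $D_\theta$ are pairwise disjoint.
\ENSURE The Steiner complexes of $C$.
\STATE Compute a square root $A_i(x)$ of $R(l_i\wedge x)$ for each $i$.
\STATE Set $M_{ii}:=1$ and $M_{ij}:=A_i(l_j)/A_j(l_i)$ for $i\ne j$.
\STATE Attach to each pair $\{i,j\}$ the vector $(M_{ik}M_{jk})_{k=1,\dots,N}$, up to a global sign.
\RETURN the partition of the pairs according to this vector.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness]
By Proposition~\ref{prop:cross}, $M$ is conjugate to $\mathsf E$ by a diagonal sign matrix. So the vector of $\{i,j\}$ is $\pm(e(\theta_i-\theta_j,\theta_k-\theta_0))_k$. Every element of $\JC[2]$ is a difference of odd theta characteristics, and $e$ is nondegenerate. Hence this vector determines $\theta_i-\theta_j$ and is determined by it.
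\end{proof}

\end{document}
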